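# Exact results for the crossover in the generalized contact process with diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

Dantas, de Oliveira and Stilck simulated a one-dimensional generalization of the contact process with diffusion. They estimated the crossover exponent between directed and compact directed percolation as $\phi\approx2$ at finite diffusion rate $\tilde D$. They also found a second exponent, for the crossover to mean-field behavior, that drifts from 3 towards 1. Here we prove that $\phi=2$ for every finite $\tilde D$, and that the critical line has a limiting amplitude whose dependence on diffusion is exactly $(1+4\tilde D)^{-1/2}$. The remaining constant lies between $1/2$ and $1/\sqrt2$. We also locate the whole critical surface up to constant factors, which shows that the second exponent is always 3 and relates the two crossovers. Without diffusion, these results answer questions of Durrett, Liggett and Zhang.

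PACS numbers: 05.70.Ln, 02.50.Ga, 64.60.Cn

## 1. Introduction

Directed percolation (DP) is the generic universality class of transitions into an absorbing state, and its exponents have been measured in liquid crystals [1]. Its standard representative is Harris's contact process [2]. If particles can disappear only at the borders of clusters, the transition belongs instead to compact directed percolation (CDP), the class of the voter model. Very fast diffusion leads to a third behavior, the mean-field one.

Dantas and Stilck used series expansions to study a model that connects these regimes. They estimated the DP–CDP crossover exponent as $\phi\approx2$, without diffusion [3] and with weak diffusion [4]. With de Oliveira they extended the estimate to strong diffusion by simulation [5]. That paper also reports a DP–mean-field exponent $\phi_{MF-DP}$ that decreases from 3 towards 1 near the voter point, and asks for a scaling relation between the two crossovers.

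The closest rigorous work treats two boundary cases, in both up to constant factors.

- Durrett, Liggett and Zhang [6] studied the model without diffusion, with unit death rate, and with birth rate $\lambda$ and voting rate $\Theta$ per neighbor. They proved that, as $\Theta\to\infty$, $\liminf\lambda_c/\sqrt\Theta\ge1/\sqrt2$ and $\limsup\lambda_c/\sqrt\Theta<\infty$. They suggested that $1/\sqrt2$ might be the limit, and left a reasonable upper bound as an open problem.
- Konno [7] proved that the critical point of the ordinary contact process with diffusion is at distance of order $\tilde D^{-1/3}$ from its mean-field value. A field-theoretic treatment is given in [8].

In addition, Newman, Ravishankar and Schertzer [9] constructed the scaling limit of a related model without diffusion, the Brownian net with killing, and showed that it has a percolation transition. Convergence to such a limit does not by itself imply convergence of critical points.

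In the present paper we prove that the rescaled critical points converge, to the same limit for all diffusion rates, and we bound this limit explicitly. In the notation of [6], $\lambda_c/\sqrt\Theta$ has a limit in $[1,\sqrt2]$, so the value suggested there is excluded. We then give matching bounds on the entire critical surface.

Several tools are borrowed. The self-duality is that of Sudbury and Lloyd [10]. The explicit bounds use the renewal method of Holley and Liggett [11] and the exact fronts of branching–coalescing walks [12]. The idea that self-duality and spatial separation of the two types determine a scaling limit comes from Blath, Hammer and Ortgiese [13]. The edge arguments adapt those of Durrett [14], and the low-density estimates follow the strategy of [7, 15].

Section 2 defines the model and states the results. Section 3 contains the proofs, and section 4 the conclusions.

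## 2. The model

Each site of $\mathbb Z$ is empty or holds one particle, and $\eta$ denotes the set of occupied sites. The rules are:

1. An empty site becomes occupied at rate $p_a/2$ per occupied neighbor.
2. A particle disappears at rate $p_b/2$ per empty neighbor, and also spontaneously at rate $p_c$.
3. The contents of two neighboring sites are exchanged at rate $\tilde D$.

Here $p_a+p_b+p_c=1$, and $D=\tilde D/(1+\tilde D)$. If $\tilde D$ is meant as the total hopping rate of an isolated particle, it should be halved in our formulas. Hopping rates that depend on a third site are not covered. We write

$$s=\frac{p_a}2,\quad \beta=\frac{p_b}2,\quad \delta=p_c,\quad \lambda=s-\beta,\quad \theta=2\lambda-\delta=2p_a-1,\quad \nu=s+\tilde D .$$

The process *survives* if a single particle has descendants at all times with positive probability. By the basic coupling, survival is favored by raising $s$ and by lowering $\beta$ or $\delta$. If $\theta\le0$, the particle number is a supermartingale and the process dies out. We therefore assume $\lambda>0$ and define

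$$h=\frac\lambda s,\qquad q=1-h,\qquad \kappa=\frac{\delta}{\nu h^2}.$$

These three numbers do not depend on the unit of time. Let $\rho(t)$ be the density at time $t$ when the lattice is initially full, so that $\rho(\infty)$ is the stationary density.

**Theorem 1.** *Let $\tilde D=0$. The process survives if $\kappa\le1/2$ and dies out if $\kappa>1$.*

In the notation of [6], this says that $\frac12(1+\sqrt{1+4\Theta})\le\lambda_c\le1+\sqrt{1+2\Theta}$ for all $\Theta\geq0$.

A sequence of parameter values is said to be *of type* $\kappa_0$ if $\nu h\to0$ and $\kappa\to\kappa_0<\infty$. The diffusion rate may vary along the sequence, and may even diverge.

**Theorem 2.** *There are a constant $\kappa_*\in[1/2,1]$ and a function $\Phi:[0,\kappa_*)\to(0,1]$ with the following properties. Along any sequence of type $\kappa_0>\kappa_*$, the process eventually dies out. Along any sequence of type $\kappa_0<\kappa_*$, it eventually survives and $\rho(\infty)\to\Phi(\kappa_0)$.*

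Take $(p_a-\frac12)^2=p_c/[4\kappa_0(1+4\tilde D)]$ with $p_a>\frac12$, and let $(1+\tilde D)p_c\to0$. Then $h\sim4(p_a-\frac12)$ and $\nu\sim\frac14+\tilde D$, so the sequence has type $\kappa_0$. By monotonicity, the critical line satisfies

$$p_a^c-\frac12\;\sim\;\frac{A_0}{\sqrt{1+4\tilde D}}\;p_c^{1/2},\qquad A_0=\frac1{2\sqrt{\kappa_*}}\in\Big[\frac12,\frac1{\sqrt2}\Big].\tag{1}$$

The statement about $\Phi$ is the crossover scaling form assumed in [5], for the stationary density and $\kappa_0\ne\kappa_*$.

**Theorem 3.** *There are absolute constants $0<c<C<\infty$ such that, for all parameters with $\theta>0$, the process dies out if $\nu\theta^3<c\lambda\delta$ and survives if $\nu\theta^3>C\lambda\delta$.*

Since $2\lambda=\theta+\delta$, at every critical point

$$p_a^c-\frac12\;\asymp\;\big[(1-D)\,p_c\big]^{1/2}+\big[(1-D)\,p_c^2\big]^{1/3},\tag{2}$$

where $\asymp$ means that the ratio is bounded above and below by positive absolute constants. If instead $p_b=\frac12-\mu<\frac12$ is held fixed, then $2\lambda\delta=\mu^2-(p_a-\frac12)^2$, and

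$$p_a^c-\frac12\;\asymp\;\min\Big\{\mu,\ \big[(1-D)\mu^2\big]^{1/3}\Big\}.\tag{3}$$

Thus $1-D$ vanishes as the cube of $p_a^c-\frac12$. That is, $\phi_{MF-DP}=3$ for every $p_b<1/2$.

## 3. Duality analysis

We write $\mathcal L$ for the generator, $\eta^A_t$ for the process started from $A$, and $\eta_x$ for an occupation variable. Constants $c,C$ may change from line to line.

### 3.1. Preliminaries

Construct the process from independent Poisson marks:

- voter arrows, at rate $\beta$ per ordered pair of neighbors, along which the state is copied;
- branching arrows, at rate $\lambda$ per ordered pair, along which only particles are copied;
- exchanges, at rate $\tilde D$ per bond;
- deaths, at rate $\delta$ per site.

Then $\eta^{A\cup B}_t=\eta^A_t\cup\eta^B_t$. Reading the marks backwards from $(x,t)$ gives a dual process $\xi^x$, and $x\in\eta_t^A$ if and only if $\xi^x_t$ meets $A$. Dual particles are exchanged, jump and coalesce along voter arrows, branch along branching arrows, and die.

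There is also a self-duality [10]. If $A$ or $B$ is finite,

$$E\,q^{|\eta^A_t\cap B|}=E\,q^{|A\cap\eta^B_t|}.\tag{4}$$

To check it, let $H=q^{|A\cap B|}$ with $q>0$. Births and deaths acting on $A$ contribute

$$H\Big[\lambda\sum_x(A_x-A_{x+1})(B_x-B_{x+1})+\delta(q^{-1}-1)|A\cap B|\Big],$$

which is symmetric in $A$ and $B$. An exchange has the same effect on $H$ whether it acts on $A$ or on $B$. The case $q=0$ follows by continuity.

In particular $E[1-q^{|\eta^0_t|}]=h\rho(t)$. Since $|\eta^0_t|$ tends to $0$ or $\infty$, the survival probability of one particle is $h\rho(\infty)$.

Finally, we use the standard comparison with oriented percolation [16, Theorems 4.1 and 4.3]. The process *restricted* to an interval loses all particles that leave it.

**Block criterion.** *For each integer $j\ge3$ and each $\varepsilon'>0$ there is $\varepsilon''>0$ with the following property. Fix $T>0$ and positive integers $L$ and $m\le2L+1$, and call a subset of $[-L,L]$ with at least $m$ sites a seed. Suppose that from every seed, with probability at least $1-\varepsilon''$, the process restricted to $[-jL,jL]$ has at time $T$ at least $m$ particles in each of $[L,3L]$ and $[-3L,-L]$. Then every seed survives with probability at least $1-\varepsilon'$.*

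### 3.2. The model without diffusion

Here $\tilde D=0$, and we prove Theorem 1.

**Extinction.** Modify the dual so that only its rightmost particle is affected by death marks. This enlarges it. Let $\mu_x$ be the law with a particle at $x$, none to its right, and independent occupations of density $h$ to its left. The moves act on $\mu_x$ as follows.

- Since $q\lambda=h\beta$, the moves that leave the rightmost particle in place preserve $\mu_x$.
- The site $x+1$ becomes occupied at rate $\beta+\lambda=s$, and $x$ then remains occupied with probability $\lambda/s=h$. This gives $\mu_{x+1}$.
- A jump from $x$ to $x-1$, at rate $\beta$, gives $\mu_{x-1}$.
- A death at $x$ gives $\mu_{x-k}$ with probability $hq^{k-1}$.

Starting from $\mu_0$, the rightmost particle at time $t$ therefore has the law of a random walk $X_t$ with drift $\lambda-\delta/h=\lambda(1-\kappa)$. By symmetry, $\rho(t)=P(\xi^0_t\ne\emptyset)\le2P(X_t\ge0)$. This tends to zero if $\kappa>1$.

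**Survival.** We may assume $\delta>0$. Put $\chi=\delta/2s$, so that the hypothesis reads $4\chi\le(1-q)^2$. Define the power series $\psi(x)=\sum_{n\ge0}F_nx^n$ by

$$1/\psi=1-qx-\chi x\psi.\tag{5}$$

The discriminant of this quadratic equation is $(1-t_-x)(1-t_+x)$, with $t_\pm=(\sqrt{q+\chi}\pm\sqrt\chi)^2$. Its solution generates the Marchenko–Pastur moments

$$F_n=\int_{t_-}^{t_+}t^n\,\frac{\sqrt{(t_+-t)(t-t_-)}}{2\pi\chi t}\,dt .$$

We have $t_-\le q<1$ and $(1-t_-)(1-t_+)=(1-q)^2-4\chi\ge0$, so $t_+\le1$. Hence $F_n$ decreases from $F_0=1$ and is summable.

There is thus a stationary renewal set in $\mathbb Z$ whose gaps exceed $n$ with probability $F_n$. Its renewal sequence satisfies $(1-x)\sum u_nx^n=1/\psi$, so $u_n$ is nonincreasing by (5).

For finite $A$, let $g(A)$ be the probability that the renewal set meets $A$, divided by the density of the set. This function is bounded and vanishes only at $\emptyset$. It suffices to show that $\mathcal Lg\ge0$.

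Given a renewal at $y$, let $U(y)$ be the probability of no renewal in $A\cap(-\infty,y)$. Define $V(y)$ in the same way for $A\cap(y,\infty)$. Then $g(A\cup\{y\})-g(A\setminus\{y\})=U(y)V(y)$. Decomposing according to the leftmost renewal in $A$ gives

$$U(y)=1-\sum_{z\in A,\,z<y}u_{y-z}U(z).\tag{6}$$

Put $U_1=U1_A$ and $U_0=U1_{A^c}$, and similarly for $V$. Equation (6) says that $U_0=1-u*U_1$. Taking differences in this identity and in its mirror image gives

$$U_0(y+1)-U_0(y)=-U_1(y+1)+qU_1(y)+\chi\sum_{k\ge0}F_kU_1(y-k),\tag{7}$$

$$\sum_{k\ge0}F_k\,[V_0(y+k)-V_0(y+k+1)]=-V_1(y).$$

Multiply (7) by $V_0(y)-V_0(y+1)$ and sum over $y$. All sums converge absolutely, and the second identity yields

$$\chi\sum_AUV=-S+\sum_{10}(U'V'-qUV')+\sum_{01}(UV-U'V).\tag{8}$$

Here a prime denotes the value at $y+1$, the sum $\sum_{ab}$ runs over $y$ with $(A_y,A_{y+1})=(a,b)$, and $S=\sum_{00}(U'-U)(V-V')$. On the other hand,

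$$\frac{\mathcal Lg}s=\sum_{10}(U'V'-qUV)+\sum_{01}(UV-qU'V')-2\chi\sum_AUV .$$

Substituting the sum of (8) and its mirror image, we obtain

$$\frac{\mathcal Lg}s=2S+\sum_{10}(U'-qU)(V-V')+\sum_{01}(U'-U)(V-qV').$$

By (6), $U'\ge U$ when $y\notin A$. By (7), $U'\ge qU$ on bonds of kind 10. With the mirror statements for $V$, every factor above is nonnegative. ∎

### 3.3. The crossover between DP and CDP

We now prove Theorem 2. Along a sequence of any type, $w=\nu h\to0$ and $s,\beta\to1/4$, so that eventually $h\le5w$. Statements in this subsection concern sufficiently late members of the sequence.

We measure time in units of $1/(\nu h^2)$ and place the sites on $h\mathbb Z$. Each site is identified with the interval of length $h$ centered on it, and $\|A\|$ denotes Lebesgue measure. In these units branching arrows have rate $s/w$ and deaths have rate $\kappa$.

**Lemma 1.** *(a) For any initial state and any sites $x,y$,*

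$$P\big(\eta_t(x)\ne\eta_t(y)\big)\le C\,\frac{|x-y|+w}{\sqrt{t\wedge1}},$$

*where $C$ depends only on a bound for $\kappa$.*

*(b) With an absolute constant $C$,*

$$E\sum_{x\in\eta^0_t}e^{|x|}=E\sum_{x\in\xi^0_t}e^{|x|}\le Ce^{Ct},\qquad P\big(\xi^0\text{ leaves }[-R,R]\text{ by time }t\big)\le Ce^{Ct-R}.$$

*Proof.* Call a dual path that obeys only voter arrows and exchanges a *line*. It is a symmetric random walk whose displacement satisfies $EX_t^2\le2t$ and $Ee^{|X_t|}\le2e^{2t}$.

Put $\nu_0=\beta+\tilde D\ge\nu/2$. In the original units, the gap $g$ between two lines steps up and down at rate $2\nu_0$ each, except that the step from 1 to 0 has rate $2\beta$. Hence $Y=h(g-1+\nu_0/\beta)$, set to zero at the merging time $\tau$, is a martingale. In the new units its quadratic variation grows at rate at least 1 before $\tau$.

If $Y_0<\sqrt t$, stop $Y$ when it vanishes or exceeds $\sqrt t$. It exceeds $\sqrt t$ with probability at most $Y_0/\sqrt t$, and the mean stopping time is at most $2Y_0\sqrt t$. So for lines at initial distance $d$,

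$$P(\tau>t)\le 3Y_0/\sqrt t\le C(d+w)/\sqrt t .\tag{9}$$

(a) Let $wS(t)$ be the supremum of $P(\eta_t(x)\ne\eta_t(x+h))$ over sites and initial states. Voter arrows and exchanges act on $1\{\eta(x)\ne\eta(y)\}$ as the generator of two lines. Branching and death change its expectation at rate at most $4(s/w)wS+2\kappa$. Duhamel's formula and (9) give, with $d=|x-y|$,

$$P\big(\eta_t(x)\ne\eta_t(y)\big)\le C(d+w)\Big[\frac1{\sqrt t}+\int_0^t\frac{S(r)+1}{\sqrt{t-r}}\,dr\Big].$$

Take $d=h$, iterate once and apply Gronwall's lemma. This gives $S(t)\le C/\sqrt t$ for $t\le1$. Substituting back proves (a) for $t\le1$, and the Markov property gives the rest.

(b) The equality follows from duality and symmetry. For the bounds we ignore deaths.

Start with one line at the origin, which is always *active*. When an active line meets a branching arrow, it creates a new line at the neighboring site. The new line is active until it merges with its parent's line. All lines are continued forever. By induction on generations, every line shares its site with an active one, so the active lines cover $\xi^0_t$.

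By the Markov property at the creation times, $E\sum_{\xi^0_t}e^{|x|}$ is at most the convolution of $2e^{2t}$ with $\sum_{n\ge0}k^{*n}$. Here

$$k(t)=\frac{2s}w\,E\big[e^{h+|X_t|};\tau>t\big]$$

refers to two initially adjacent lines. The probability that $|X|$ exceeds 1 before $t\wedge\tau$ is at most $2E(t\wedge\tau)\le Cw\sqrt t$. Splitting according to this event and using (9), we get $k(t)\le Ct^{-1/2}e^{3t}$. The Laplace transform of $k$ is thus below $1/2$ at a sufficiently large absolute constant, which proves the first bound.

If $\xi^0$ leaves $[-R,R]$, the line from the exit point is still outside at time $t$ with probability at least $1/2$. This gives the second bound. ∎

The next lemma is the source of universality. It states that (4) holds asymptotically between two *different* models of the same type.

**Lemma 2.** *Let $\eta$ and $\eta'$ run through two sequences of type $\kappa_0$, and fix $t,R>0$. Then*

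$$E\,e^{-\|\eta^A_t\cap B\|}-E\,e^{-\|A\cap\eta'^B_t\|}\longrightarrow0,$$

*uniformly over configurations $A$ of the first model and $B$ of the second that are contained in $[-R,R]$.*

*Proof.* Let $K$ be convolution with a smooth even probability density supported in $[-\epsilon,\epsilon]$, where $\epsilon\le1$. For sets $u,v$ put $\varphi=K1_v\in[0,1]$ and $H(u,v)=\exp(-\int_u\varphi)$. This function is symmetric in $u$ and $v$.

Let $\varphi_x$ be the average of $\varphi$ over site $x$. A bond with $x\in u$ and $y\notin u$ contributes to $\mathcal L_uH/H$ the amount

$$\frac{s(e^{-h\varphi_y}-1)+\beta(e^{h\varphi_x}-1)+\tilde D(e^{h(\varphi_x-\varphi_y)}-1)}{\nu h^2}=-\frac{\nu_0}\nu\,\frac{\varphi_y-\varphi_x}h-\frac s\nu\big[\varphi(1-\varphi)+O_\epsilon(h)\big].$$

The last $\varphi$ is evaluated at the midpoint of the bond, and we have used $s-\beta=sh$ and $\tilde Dh\le w$.

Let $J_u$ be the measure with mass $s/\nu$ at the midpoint of each such bond. Summing by parts and adding the deaths, we find, uniformly in $v$,

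$$\frac{\mathcal L_uH}H=-\int_u\varphi''+\kappa_0\int_u\varphi-J_u\big(\varphi(1-\varphi)\big)+o(1)\big(\|u\|+J_u(1)\big).\tag{10}$$

Take the two processes independent, and differentiate $G(r)=EH(\eta^A_r,\eta'^B_{t-r})$. The first two terms of (10) are symmetric in $u$ and $v$, so they cancel against the corresponding terms for $\eta'$. In the remaining estimates, constants may depend on $t$ and $R$.

The last term of (10) contributes $o(1)$ after integration. Indeed, $\mathcal L\|u\|=J_u(1)-\kappa\|u\|$, and $E\|\eta^A_r\|\le C$ by Lemma 1(b).

For the third term, Lemma 1(a) bounds the mean mass of $J_{\eta_r}$ on each bond by $Ch/\sqrt r$. With $v=\eta'^B_{t-r}$, the two parts of Lemma 1 give

$$E[\varphi(1-\varphi)](x)\le C\min\Big\{\frac{\epsilon+w'}{\sqrt{t-r}},\ e^{-|x|}\Big\}\le C\,\frac{\sqrt{\epsilon+w'}}{(t-r)^{1/4}}\,e^{-|x|/2}.$$

By independence, this term contributes at most $C\sqrt{\epsilon+w'}$. The same estimates hold with the models interchanged, so $|G(t)-G(0)|\le C\sqrt\epsilon+o(1)$.

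Finally, Lemma 1(a) shows that removing $K$ from $G(t)$ and $G(0)$ costs at most $C\epsilon+o(1)$. Now let $\epsilon\to0$. ∎

**Definition of $\kappa_*$.** Take for $A$ and $B$ the lattice approximations of $[-R,R]$ and $[0,b]$, with $b\le1$. By Lemma 1(b),

$$1-E\,e^{-\|\eta^A_t\cap B\|}=b\rho(t)+O(b^2)+O(e^{Ct-R})+o(1).$$

Compare any two sequences of type $\kappa_0$ with a common third one by Lemma 2. Letting $R\to\infty$ and then $b\to0$ shows that their densities differ by $o(1)$. This applies also to subsequences. Hence $\rho(t)$ converges to a limit $\rho_{\kappa_0}(t)$ that depends only on the type. The limit is nonincreasing in $t$ and in $\kappa_0$.

For $X=h|\eta^0_t\cap[-R,R]|$ we have

$$X\le(1+X)(1-e^{-X})\le(2R+2)\big(1-q^{|\eta^0_t|}\big).$$

Take $R$ to be a large multiple of $t$. Then (4) and Lemma 1(b) give an absolute constant $C_0$ such that

$$E|\eta^0_t|\le C_0\,t\,\rho(t)+\tfrac12\qquad(t\ge1).$$

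We define

$$\kappa_*=\inf\Big\{\kappa_0:\ \rho_{\kappa_0}(t)<\frac1{2C_0t}\text{ for some }t\ge1\Big\},\qquad\Phi(\kappa_0)=\lim_{t\to\infty}\rho_{\kappa_0}(t).$$

**Extinction above $\kappa_*$.** If $\kappa_0>\kappa_*$, there is $t$ for which eventually $E|\eta^0_t|<1$. Additivity gives $E|\eta^0_{kt}|\le(E|\eta^0_t|)^k$, so the process dies out. Together with Theorem 1, this shows that $\kappa_*\ge1/2$.

**Survival below $\kappa_*$.** Fix a sequence of type $\kappa_0<\kappa_*$. It suffices to prove the conclusions along some subsequence of any given subsequence.

Let $\zeta$ be the model with the same $h$, with $\tilde D=0$ and with $\kappa=\kappa_0$. Its birth rate per neighbor is $h^{-2}$, and its contact death rate is $(1-h)h^{-2}$. We first study $\zeta$ and then return to $\eta$ through Lemma 2.

Without exchanges, paths in the graphical construction cannot cross without meeting. This has the usual consequence: as long as $\zeta^{[x,y]}_t\neq\emptyset$,

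$$\max\zeta^{[x,y]}_t=\max\zeta_t^{(-\infty,y]},\qquad\min\zeta^{[x,y]}_t=\min\zeta_t^{[x,\infty)},\tag{11}$$

and $\zeta^{[x,y]}_t$ agrees between these two points with $\zeta^{\rm full}_t$, the process started from the full lattice.

Let $r_t=\max\zeta_t^{(-\infty,0]}$. Its increments are bounded above, pathwise, by those of a walk with steps $+h$ at rate $h^{-2}$ and $-h$ at rate $(1-h)h^{-2}$. Also $P(r_t<-y)\le C_te^{-c_ty}$, because lines confined to disjoint windows of a suitable fixed width avoid death independently, each with probability bounded below. So $|r_t|$ has an exponential moment that is bounded along the sequence.

*Step 1: the edge advances.* Choose $a\in(0,1)$ with $\kappa_0/(1-a)^2<\kappa_*$. Obtain $\zeta^-$ from $\zeta$ by lowering the rate of branching arrows from $1/h$ to $(1-a)/h$. It has type $\kappa_0/(1-a)^2$, and its own time unit is longer than that of $\zeta$. In the units of $\zeta$, therefore,

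$$\liminf\rho^-(t)\ge\frac1{2C_0t}\qquad(t\ge1).\tag{12}$$

Its edge $r^-_t$ obeys the same tail bounds as $r_t$.

Suppose that $Er^-_t\le-c$ along a subsequence, for some $t\ge1$. By monotonicity, $r^-_{kt}$ is at most a sum of $k$ independent copies of $r_t^-$. Duality, symmetry and Chernoff's bound then give

$$\rho^-(kt)\le2P(r^-_{kt}\ge0)\le2e^{-c'k}$$

uniformly along the subsequence. This contradicts (12). Hence $\liminf Er^-_t\ge0$.

Now restore the missing arrows, as in [14]. If a configuration has its maximum at $x$, adding a particle at $x+h$ raises the expected later maximum by at least $h$. Indeed, by additivity the gain is smallest for the configuration $(-\infty,x]$, where it equals $h$ by translation invariance.

By Russo's formula, the derivative of the mean edge with respect to the branching rate is then at least $ht$. This rate increases by $a/h$, so $\liminf Er_t\ge at$.

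*Step 2: $\Phi(\kappa_0)>0$.* For integers $0\le i<k$, restart the process at time $i$ from $(-\infty,r_i]$, and let $r_{i,k}$ be the displacement of its edge at time $k$. This array has three properties:

- $r_{0,k}\le r_{0,i}+r_{i,k}$;
- the law of $(r_{i,i+k})_k$ does not depend on $i$;
- $(r_{ik,(i+1)k})_i$ is i.i.d. for each $k$.

Pass to a subsequence along which the array converges in law. The limit keeps these properties, and the means converge. By Liggett's subadditive ergodic theorem [17], the limit array satisfies $r_{0,k}/k\to v$ almost surely, with a constant $v\in[a,\infty)$. In particular,

$$\lim_{T\to\infty}\liminf P(r_T>vT/2)=1,\tag{13}$$

where $T$ runs through the integers and the $\liminf$ is along the subsequence.

With probability at least $0.9$, the limit array also satisfies $r_{0,k}>vk/2-R_1$ for all $k$, if $R_1$ is large. The variables $\sup_{k-1\le t\le k}(r_k-r_t)$ have uniformly exponential upper tails. So with probability at least $0.9$ they are all below $vk/2+R_2$, if $R_2$ is large. With $R=R_1+R_2$ we get, for every $T$,

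$$\liminf P(r_t>-R\text{ for all }t\le T+1)\ge3/4 .$$

Let $A=[-R-1,R+1]$. With probability at least $1/2-o(1)$, the two half-line edges in (11) stay on opposite sides of the origin until time $T+1$. Then $\zeta^A$ cannot shrink to one site, so it is alive at time $T+1$.

Without spontaneous deaths, $|\zeta^0_t|$ is a biased random walk, and the gambler's ruin estimates give $P(\zeta^0_1\ne\emptyset)\le Ch$. Hence, by (4),

$$\tfrac12-o(1)\le E\min\{1,Ch|\zeta^A_T|\}\le C\,E\big[1-q^{|\zeta^A_T|}\big]\le C\|A\|\,\big(\rho_{\kappa_0}(T)+o(1)\big).$$

Since $T$ is arbitrary, $\Phi=\Phi(\kappa_0)>0$.

*Step 3: large sets couple with the full lattice.* Fix $\varepsilon>0$, and choose $T_1$ with $\rho_{\kappa_0}(T_1)<(1+\varepsilon)\Phi$. For $T\ge T_1$, let $\hat\zeta\supset\zeta^{\rm full}_T$ be the state at time $T$ of the process started full at time $T-T_1$.

By Lemma 1(b), the covariances of $\hat\zeta$ are at most $C_{T_1}e^{-|x-y|/3}$. Thus, for finite $A$, the variable $\|A\cap\hat\zeta\|$ has variance at most $C_{T_1}\|A\|$, and its mean is at least $\frac34\Phi\|A\|$. Moreover, $E\|A\cap(\hat\zeta\setminus\zeta_T^{\rm full})\|\le\varepsilon\Phi\|A\|$. The inequalities of Chebyshev and Markov give

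$$P\Big(\|A\cap\zeta^{\rm full}_T\|<\tfrac14\Phi\|A\|\Big)\le4\varepsilon+\frac{16\,C_{T_1}}{\Phi^2\|A\|}.$$

So there is $M\ge1$, *independent of $T$*, such that

$$E\,e^{-\|A\cap\zeta^{\rm full}_T\|}\le5\varepsilon\qquad\text{whenever }\|A\|\ge M.\tag{14}$$

By (4), such a set is extinct at time $T$ with probability at most $5\varepsilon$.

Let $T$ be a large integer, and let $L$ be $vT/12$ rounded down to the lattice. Take $B\subset[-3L,3L]$ with $\|B\|\ge M$. Apply (11) to a site of $B$ that has descendants at time $T$. By (13), each of its two edges lies beyond the corresponding end of $[-3L,3L]$, except with probability $\varepsilon$. Therefore

$$P\big(\zeta^B_T=\zeta^{\rm full}_T\text{ on }[-3L,3L]\big)\ge1-7\varepsilon.\tag{15}$$

*Step 4: return to the model with diffusion.* For such $B$ and any $A\subset[-3L,3L]$, Lemma 2 and (15) give

$$E\,e^{-\|\eta^A_T\cap B\|}\le E\,e^{-\|A\cap\zeta^{\rm full}_T\|}+8\varepsilon .$$

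Let $W\subset[-3L,3L]$ be an interval of length $2L$. For large $T$ it contains $k\ge2M/\varepsilon$ disjoint admissible sets $B$. By Jensen's inequality, the average of $e^{-\|\eta^A_T\cap B\|}$ over these sets is at least $e^{-\|\eta^A_T\cap W\|/k}$. Hence

$$P\big(\|\eta^A_T\cap W\|<2M\big)\le E\,e^{-\|A\cap\zeta^{\rm full}_T\|}+9\varepsilon.\tag{16}$$

By (14), this is at most $14\varepsilon$ if $\|A\|\ge M$.

By Lemma 1(b), restricting the process to $[-jL,jL]$ removes from $W$ an expected mass of at most $(2L+1)Ce^{CT-(j-3)L}$. This tends to zero as $T\to\infty$, for a value of $j$ that depends only on $v$.

We choose $j$ first, then $\varepsilon$, then $M$, and finally $T$. The block criterion applies with $m=\lceil M/h\rceil$ and failure probability at most $30\varepsilon$. So the process eventually survives, and each seed survives with probability at least $1-\varepsilon'$, where $\varepsilon'\to0$ as $\varepsilon\to0$. With Theorem 1, this also shows that $\kappa_*\le1$.

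It remains to identify the density. Apply (16) with $W=[-L,L]$ and with $A$ the lattice approximation of $[0,b]$. This gives

$$\|A\|\,\rho(\infty)\ge P(\eta^A\text{ survives})\ge b\Phi-b^2-9\varepsilon-\varepsilon'-o(1).$$

Letting $\varepsilon\to0$ and then $b\to0$, we get $\liminf\rho(\infty)\ge\Phi$. The opposite bound follows from $\rho(\infty)\le\rho(t)$. ∎

### 3.4. The crossover to the mean-field regime

We return to the original units and prove Theorem 3. Since $\theta>0$, we have $1/4<s\le1/2$ and $\delta<2\lambda\le1$.

Put $n=|\eta|$ and $N_r=\sum_x\eta_x\eta_{x+r}$. The rules give

$$\mathcal L\eta_x=\nu(\eta_{x-1}+\eta_{x+1}-2\eta_x)+\theta\eta_x-\lambda\eta_x(\eta_{x-1}+\eta_{x+1}),\qquad\mathcal Ln=\theta n-2\lambda N_1.\tag{17}$$

For pairs they give

$$\mathcal LN_1=2\nu(N_2-N_1)+2s(n-N_1)-2\delta N_1+2\lambda\sum_x\eta_x\eta_{x+1}(1-\eta_{x+2}),$$

$$\mathcal LN_r=2\nu(N_{r-1}+N_{r+1}-2N_r)+2\theta N_r-\lambda T_r\qquad(r\ge2),$$

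where $T_r=\sum_x\eta_x\eta_{x+r}(\eta_{x-1}+\eta_{x+1}+\eta_{x+r-1}+\eta_{x+r+1})$. Note that $T_r\le4N_r$ and $\sum_{r\ge2}T_r\le2nN_1$.

Given $\gamma>0$, define $z\in(0,1)$ by $2\nu(1-z)^2/z=\gamma$, and set $Z=\sum_{r\ge1}z^{r-1}N_r\le n^2/2$. Summation by parts gives

$$\mathcal LZ=\gamma Z-\omega N_1+2s(n-N_1)+Q,\tag{18}$$

where $\omega=2\nu(1-z)/z$ and the remainder $Q$ satisfy

$$\sqrt{2\nu\gamma}\le\omega\le\gamma+\sqrt{2\nu\gamma},\qquad-\min\{2\delta Z,\ 4\lambda nN_1\}\le Q\le2\theta Z .$$

**First condition for survival.** Suppose that the process survives and $\delta>0$. Take expectations per site of (17) and (18) in the stationary state of density $\rho=\rho(\infty)>0$.

By (17), the density of adjacent pairs is $\rho\theta/2\lambda$. Equation (18) with $\gamma=2\delta$ then gives $2s\delta\le\theta\omega\le2\theta(\delta+\sqrt{\nu\delta})$. Since $\delta<1/2<2\nu$, we conclude that

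$$\delta\le100\,\nu\theta^2.\tag{19}$$

**Second condition for survival.** Now take $\gamma=\min\{\lambda,(\lambda^2/\nu)^{1/3}\}$. We show that survival implies $\theta\ge c\gamma$, and we may assume $\theta\le\gamma/40$.

Let $M=\lceil9/\gamma\rceil\le10/\gamma$. Start from one particle, and stop at the first time $\tau$ at which $n\in\{0,M\}$. This time has finite mean. Put

$$X=E\int_0^\tau e^{-\gamma t}n\,dt,\qquad I=2\lambda E\int_0^\tau N_1\,dt .$$

The choice of $\gamma$ gives $\omega+2s\le3\lambda/\gamma$. Before $\tau$, therefore, (18) yields

$$(\mathcal L-\gamma)Z\ge n/2-5\lambda MN_1 .$$

The total rate of births and deaths is at most $n$, so

$$(\mathcal L-\gamma)n^3\le(4\theta-\gamma)n^3+3n^2\le\frac{9n}{2\gamma}.$$

Apply Dynkin's formula to $e^{-\gamma t}(Z-n^3/2M)$, which is nonpositive at $\tau$, and to $e^{-\gamma t}(n-n^3/M^2)$, which vanishes at $\tau$. We obtain

$$X\le2/M+10MI,\qquad1-M^{-2}\le2\gamma X+I.$$

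Together these give $1-M^{-2}\le\frac19+201I$, and hence $I\ge1/250$.

The total birth rate is $2s(n-N_1)\ge(n-N_1)/2$, so

$$\mathcal L[n(M-n)]\le M\theta n+2\lambda MN_1-\tfrac12(n-N_1)\le-\tfrac14n+4\lambda MN_1 .$$

It follows that $E\int_0^\tau n\,dt\le4M+8MI\le1008MI$.

By additivity, the survival probability $\pi$ satisfies $\pi\le\pi En_\tau$. Survival thus requires

$$1\le En_\tau=1+\theta E\int_0^\tau n\,dt-I,$$

and so $\theta\ge1/(1008M)\ge c\gamma$.

If $\gamma=\lambda$, this and (19) give $\nu\theta^3\ge c\lambda\delta$. Otherwise $\nu\theta^3\ge c\lambda^2\ge c\lambda\delta/2$. This proves the extinction part of Theorem 3.

**Survival when $\nu\theta^3\ge C_1\lambda^2$, for a large constant $C_1$.** Let $T=K/\theta$ with $K\ge4$, so that $\nu T\ge1$. Put $L=\lceil\sqrt{\nu T}\rceil$, and let $W$ be $[L,3L]$ or $[-3L,-L]$.

Consider a walk with rate $\nu$ in each direction, killed outside $[-4L,4L]$. Let $g_t(x)$ be the probability that, started at $x$, it is in $W$ at time $T-t$. By the invariance principle, $g_0$ is bounded below on $[-L,L]$ by an absolute constant. Fix $K$ so that $e^Kg_0\ge2$ there.

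Start from $m=\lceil K'T\rceil$ particles in $[-L,L]$, where $K'\ge1$, and restrict the process to $[-4L,4L]$. Testing (17) against $e^{\theta(T-t)}g_t$ gives

$$|\eta_T\cap W|\ge2m-2\lambda e^K\int_0^TN_1\,dt+\mathcal M_T,\tag{20}$$

where $\mathcal M$ is a martingale started at zero.

Births and deaths contribute at most $CmT$ to the variance of $\mathcal M_T$. Exchanges contribute at most $Cm$. To see this, note that by (17) the mean occupation is at most $e^K$ times that of $m$ killed walks, and that along each walk $g_t$ is a martingale with values in $[0,1]$.

The restriction can only decrease $Z$. So (18) with $\gamma=1/T$ gives $\mathcal LZ\le(\gamma+2\theta)Z+n-\omega N_1$, and therefore

$$E\int_0^TN_1\,dt\le Cm^2\sqrt{T/\nu}.$$

Applying the inequalities of Chebyshev and Markov in (20), we find

$$P(|\eta_T\cap W|<m)\le\frac C{K'}+\frac{CK'\lambda}{\sqrt{\nu\theta^3}} .$$

Since $\theta\le2\lambda$, the last term also bounds $m/L$. Choosing $K'$ large and then $C_1$ large, we obtain survival from the block criterion.

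**Survival in the remaining range.** Theorem 2, applied to sequences of type 0, gives $c_0\in(0,C_1)$ such that the process survives whenever $\nu\lambda\le c_0$ and $\delta\le c_0\nu\lambda^2$.

Suppose that $C_2\lambda\delta<\nu\theta^3<C_1\lambda^2$, with $C_2\ge C_1$. Then $\delta<\lambda$, so $\lambda<\theta\le2\lambda$. It follows that $\nu\lambda<C_1$ and $\delta<8\nu\lambda^2/C_2$.

Lower $p_a$ at fixed $p_c$ and $\tilde D$ until $\lambda$ becomes $\lambda'=c_0\lambda/C_1$. The new value $\nu'$ lies in $[\nu/2,\nu]$. Hence $\nu'\lambda'\le c_0$, and $\delta\le c_0\nu'\lambda'^2$ if $C_2$ is large enough. The modified process survives, and by monotonicity so does the original one. ∎

## 4. Conclusions

The exponent $\phi=2$ estimated in [3–5] is exact for every finite diffusion rate. By (1), diffusion changes only the amplitude of the critical line, by the factor $(1+4\tilde D)^{-1/2}$, and it leaves the scaling function $\Phi$ unchanged. The amplitude $0.636$ fitted in [5] at $D=0$ lies inside our interval for $A_0$, and would correspond to $\kappa_*\approx0.62$.

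Equation (2) gives the relation between the two crossovers requested in [5]. With $y=p_c/(1-D)$ it reads

$$\frac{p_a^c-1/2}{1-D}\asymp y^{1/2}+y^{2/3}.$$

The exponents $\phi=2$ and $\phi_{MF-DP}=3$ describe the two ends of this single relation. The law $\phi=2$ is visible only for $p_c\ll1-D$, while for $1-D\ll p_c\ll1$ the apparent exponent is $3/2$. This is consistent with the decline of the numerical estimates at large $D$. By (3), the value 3 is visible only for $1-D\ll\frac12-p_b$, and the drift towards 1 reported in [5] cannot be asymptotic.

Three questions remain open. We have not found the exact value of $\kappa_*$. We have not proved that it equals the suitably normalized threshold of the Brownian net with killing [9]. Finally, when $y$ does not tend to zero, we determine the critical surface only up to constant factors.
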